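# Early stage scaling with conserved order parameter: a line of fixed points in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature Ginzburg-Landau equation with a conserved scalar order parameter is studied analytically, in infinite volume and at arbitrary coupling. Dynamical scaling is proved for quenches to $r=0$, and the critical dimensionality is found to be $d_c=2$. In $d=2$ the exponents are those of the linear theory, but the asymptotic field is never Gaussian. It belongs to a line of inequivalent fixed points, which obey an exact sum rule. For shallow planar quenches into the ordering region the crossover scaling form is established, and the variance of the field is shown to be of order $t^{-1/2}+|r|$ at all times after a microscopic transient.

## 1 Introduction

When a disordered system is quenched to zero temperature, its equal time correlation function is expected to take the form [1]
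$$G(x,t)\simeq L^{-\alpha}F(x/L),\qquad L\sim t^{1/z}.\tag{1}$$
For a scalar field in the late stage the accepted values are $\alpha=0$, with $z=2$ for non conserved order parameter (NCOP) and $z=3$ for conserved order parameter (COP). Rigorous information on COP consists mostly of one-sided bounds [2].

Corberi, Coniglio and Zannetti [3] found, by simulations in $d=2$, that another scaling regime comes first, with $\alpha=d$ and, for COP, $z=4$. It lasts indefinitely when the coefficient $r$ of the quadratic term of the free energy vanishes, and it ends in a crossover when $r<0$. They attributed it to the trivial fixed point and concluded that the cubic term is irrelevant for $r=0$, so that $d=2$ would lie above the critical dimensionality $d_c$. They left open whether $d_c$ equals the static lower critical dimension, which is $1$. In the soluble large-$N$ model both dimensions equal $2$ [4].

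The closest rigorous work concerns NCOP. Hairer, Lê and Rosati [5] described the formation of fronts from weak white noise. Gabriel, Rosati and Zygouras [6] and Castillo and Dunlap [7] obtained Gaussian limits in $d=2$, with a coupling that vanishes logarithmically as the cutoff is removed. Piernot and Ying [8] obtained a Gaussian limit at fixed coupling for $d\ge3$. These works use the maximum principle, which fails for COP, and the conserved equation is proposed as an open problem in [8]. Its self-similar asymptotics have been studied for localized perturbations [9], but that theory does not cover homogeneous random data.

In this paper the conserved problem is treated at any fixed coupling $g>0$, for short range initial correlations of strength $\Delta$. For $r=0$ we prove (1) with the following outcome.

| dimension | $\alpha$ | $z$ | asymptotic field |
|---|---|---|---|
| $d=1$ | $1$ | $3$ | non Gaussian |
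| $d=2$ | $2$ | $4$ | non Gaussian, different for each value of $g\Delta$ |
| $d\ge3$ (Gaussian data) | $d$ | $4$ | that of the linear equation |

Thus the COP exponents measured in [3] are exact, while their attribution to the trivial fixed point must be revised. In $d=2$ we also prove that, for small $r<0$, the early stage ends and ordering sets in on the single time scale $r^{-2}$.

The method combines the energy with the $H^{-1}$ distance, as in [2,10], and compares translation invariant solutions by convexity, as in [11]. The difficulty is that planar white noise has infinite $H^{-1}$ norm per unit area. We show that the distance between two solutions with the same datum is nevertheless bounded, and that dissipation then forces it to vanish.

Section 2 defines the model and constructs its solutions. Section 3 contains the scaling results, section 4 relates them to the large-$N$ model, and section 5 concludes.

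## 2 The model

The equation of motion is
$$\partial_t\Phi=\nabla^2\mu[\Phi],\qquad \mu[\Phi]=-R\nabla^2\Phi+r\Phi+g\Phi^3,\tag{2}$$
with $g>0$ and $R>0$. We set $\gamma=r^2/2R$. The porous medium equation $R=r=0$ is also allowed, with $\gamma=0$.

All fields are homogeneous. This means that $\mathbb R^d$ acts on the probability space by measure preserving maps, strongly continuously on $L^p$ for $p<\infty$, and that $\psi(x)$ is the translate of a random variable $\psi$. We write $\|\psi\|_p=\langle|\psi|^p\rangle^{1/p}$. Convolutions with integrable kernels are bounded in these norms. In particular $H_\sigma=e^{\sigma\nabla^2}$ satisfies $\|\nabla^jH_\sigma\psi\|_p\le C\sigma^{-j/2}\|\psi\|_p$. If $\nu_\psi$ is the spectral measure of $\psi$, we put
$$\|\psi\|_{-1}^2=\int|k|^{-2}\nu_\psi(dk)=\int_0^\infty\langle\psi H_\sigma\psi\rangle\,d\sigma,$$
so that $\|\psi\|_2^2\le\|\psi\|_{-1}\|\nabla\psi\|_2$.

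The free energy density is $\mathcal H[\psi]=\langle\frac R2|\nabla\psi|^2+\frac r2\psi^2+\frac g4\psi^4\rangle$. It is comparable to $e[\psi]=R\|\nabla\psi\|_2^2+g\|\psi\|_4^4$:
$$\tfrac18e-\tfrac{r^2}{2g}\le\mathcal H\le\tfrac12e+\tfrac{r^2}{2g}.\tag{3}$$
Let $\mathcal V$ be the space of fields with finite $e$. A *potential* is an expression $W=X+\nabla\cdot Y$ with $X\in L^{4/3}$ and $Y\in L^2$, where $Y=0$ if $R=0$. It acts on $\mathcal V$ by $\langle W,\psi\rangle=\langle X\psi\rangle-\langle Y\cdot\nabla\psi\rangle$. An example is $\mu[\Phi]$ with $\Phi\in\mathcal V$. Since $(a^3-b^3)(a-b)\ge(a-b)^4/4$, a difference $w=\Phi_1-\Phi_2$ with finite $\|w\|_{-1}$ obeys
$$\langle\mu[\Phi_1]-\mu[\Phi_2],w\rangle\ge\tfrac14e[w]-\gamma\|w\|_{-1}^2.\tag{4}$$

A homogeneous random distribution $\xi$ is an *admissible datum* if
$$K=\sup_{0<\sigma\le1}\sigma^{1/2}\|H_\sigma\xi\|_4<\infty .$$
White noise is admissible for $d\le2$. A *solution* is a continuous map $t\mapsto\Phi(t)\in L^4$, $t>0$, such that $t\,e[\Phi(t)]$ is bounded on bounded intervals and
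$$\Phi(t)=\xi+\nabla^2\int_0^t\mu[\Phi(s)]\,ds.\tag{5}$$
Identities of this type are understood in $L^{4/3}$, after applying $H_\varepsilon$ with arbitrary $\varepsilon>0$. We abbreviate $e(t)=e[\Phi(t)]$. Convergence in law refers to the finite dimensional distributions of $H_\sigma\xi(x)$ and $\Phi(x,t)$. A family of problems is *bounded* if $K,R,\gamma,g,1/g$ are bounded.

**Proposition.** *Each admissible datum has a unique solution, which is a function of $\xi$. Its free energy is non increasing. Uniformly in a bounded family,*
$$e(t)\le \frac{C_T}{t}\quad(t\le T),\qquad \|\Phi(x,t)-\Phi(x',t')\|_4^4\le C_{t_0,T}\big(|x-x'|+|t-t'|\big)\tag{6}$$
*for $0<t_0\le t,t'\le T$. Suppose that in a bounded sequence the parameters converge and $\xi_n\to\xi$ in law. Then $(\xi_n,\Phi_n)\to(\xi,\Phi)$ in law, and the two point functions converge locally uniformly at positive times.*

The proof uses the following identity.

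**Lemma.** *If $W$ is a potential and $w=\nabla^2W\in\mathcal V$, then $\|w\|_{-1}^2=-\langle W,w\rangle$. Suppose moreover that $X(t),Y(t)$ are locally Lipschitz, and that $w(t)$ is continuous in $L^4$ and locally bounded in $\mathcal V$. Then $f=\|w\|_{-1}^2$ is locally Lipschitz and $\dot f=-2\langle\dot W,w\rangle$ almost everywhere.*

*Proof.* For a second such pair $\tilde w=\nabla^2\tilde W$ we have
$$\int_\varepsilon^s\langle\tilde wH_\sigma w\rangle\,d\sigma=\langle W,(H_s-H_\varepsilon)\tilde w\rangle .$$
As $\varepsilon\to0$, $H_\varepsilon\tilde w\to\tilde w$ in $\mathcal V$. As $s\to\infty$, $H_s\tilde w=\nabla^2H_s\tilde W$ is bounded in $\mathcal V$ and tends to $0$ in $L^{4/3}$, so it tends weakly to $0$ in $\mathcal V$. Hence $-\langle W,\tilde w\rangle=\int_0^\infty\langle\tilde wH_\sigma w\rangle d\sigma$. This proves the first claim and shows that the pairing is symmetric. By symmetry,
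$$f(t')-f(t)=-\langle W(t')-W(t),\,w(t')+w(t)\rangle .$$
The second claim follows, because $W$ is differentiable almost everywhere and $w$ is weakly continuous in $\mathcal V$. ∎

*Proof of the Proposition.* Let $\omega(y)=y^{1/4}+y^{1/2}$. If $e(s)\le N/s$ on $(0,T]$, with $N\ge1$, Hölder's inequality gives
$$\int_0^t|\langle\mu[\Phi(s)],\psi\rangle|\,ds\le CN^{3/4}\omega\big(t\,e[\psi]\big),\qquad t\le T.\tag{7}$$

*Step 1: uniqueness.* Let $w$ be the difference of two solutions with the same datum, and let $f=\|w\|_{-1}^2$. By the Lemma, (7) and (4), for $t\le T$,
$$f(t)\le C\omega\big(t\,e[w(t)]\big)\le C',\qquad \frac{d}{dt}\big(e^{-2\gamma t}f\big)\le-\tfrac12e^{-2\gamma t}\,e[w].$$
Since $f$ is bounded, $\int_0^Te[w]\,dt<\infty$. Thus $t\,e[w(t)]\to0$ along some sequence $t_n\to0$, and the first inequality gives $f(t_n)\to0$. As $e^{-2\gamma t}f$ is non increasing, $f=0$.

*Step 2: data of finite energy.* Let $\xi\in\mathcal V$, and let $V$ be the reflexive space $\{w\in\mathcal V:\|w\|_{-1}<\infty\}$. On the Hilbert completion of $V$ under $\|\cdot\|_{-1}$, set $\mathcal E(w)=\mathcal H[\xi+w]$ for $w\in V$, and $\mathcal E=+\infty$ elsewhere. By (4), $\mathcal E+\frac\gamma2\|\cdot\|_{-1}^2$ is convex. It is also lower semicontinuous. Indeed, by (3) a convergent sequence with bounded $\mathcal E$ converges weakly in $V$, where the functional is convex and continuous.

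For such a functional the theory of gradient flows [12] provides a unique continuous curve from each point of finite $\mathcal E$, with the following properties. It is locally Lipschitz for $t>0$, and its right derivative $\dot w$ lies in $-\partial\mathcal E(w)$ at every $t>0$. Moreover $e^{-\gamma t}\|\dot w\|_{-1}$ is non increasing, and $\mathcal E(w(t))+\int_0^t\|\dot w\|_{-1}^2ds$ is constant.

Start from $w=0$ and put $\Phi=\xi+w$. Then $e(t)$ is bounded, and
$$(\dot\Phi,\psi)_{-1}=-\langle\mu[\Phi],\psi\rangle\qquad(\psi\in V).\tag{8}$$
Apply (4) and (8) to $\delta=\Phi(\cdot+h,t')-\Phi(\cdot,t)$. This gives
$$\begin{aligned}\tfrac14e[\delta]&\le\big(\|\dot\Phi(t)\|_{-1}+\|\dot\Phi(t')\|_{-1}\big)\|\delta\|_{-1}+\gamma\|\delta\|_{-1}^2,\\ \|\delta\|_{-1}&\le|h|\,\|\Phi(t')\|_2+\|\Phi(t')-\Phi(t)\|_{-1}.\end{aligned}\tag{9}$$
In particular $\Phi$ is continuous in $L^4$. Taking $\psi=\nabla^2H_\varepsilon\chi$ in (8), with arbitrary $\chi\in L^4$, gives (5).

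*Step 3: uniform bounds.* For an increasing function $\sigma(t)$ with $\sigma(0)=0$, define
$$v=H_{\sigma(t)}\xi,\qquad u=\Phi-v=\nabla^2W,\qquad W=\int_0^t\big(\mu[\Phi]-\dot\sigma v\big)ds.\tag{10}$$
Choose $\sigma=\sqrt t$. On $(0,T]$ we then have $e[v]\le C/t$ and $\|\dot\sigma v\|_4\le Ct^{-3/4}$, with constants uniform in a bounded family. For the solution of Step 2, the number $N=\max\{1,\sup_{t\le T}te(t)\}$ is finite. With $f=\|u\|_{-1}^2$, the Lemma, (7) and Young's inequality give
$$f\le CN^{3/4}\big(1+te(t)\big)^{1/2},\qquad \dot f=-2\langle\mu[\Phi]-\dot\sigma v,\Phi-v\rangle\le-e(t)+C_1/t .$$

At times when $te(t)\le C_1$, and these include all small times, we have $f\le C_2N^{3/4}$. At almost all other times $\dot f\le0$. Taking the supremum of the times of the first kind that precede $t$, we obtain $f(t)\le C_2N^{3/4}$ on all of $(0,T]$. Hence $\int_{t/2}^te\,ds\le CN^{3/4}$.

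By (3) and the decrease of $\mathcal H$, we have $e(t)\le4e(s)+C$ for $s\le t$. Therefore $N\le CN^{3/4}$, which is the first bound in (6). It follows that
$$\|\dot\Phi(t)\|_{-1}^2\le \frac Ct\int_{t/2}^t\|\dot\Phi\|_{-1}^2ds\le \frac C{t^2},$$
and (9) gives the second bound.

*Step 4: limits.* Take a bounded sequence of problems whose parameters and data converge, with solutions satisfying (6) uniformly. The fields $H_\sigma\xi_n(x)$ and $\Phi_n(x,t)$ are locally bounded and equicontinuous in $L^4$. By a diagonal argument over rational points, a subsequence converges in law to a homogeneous, $L^4$-continuous pair $(\xi,\Phi)$. Fatou's lemma, applied to difference quotients in the case of the gradient, preserves (6).

In (5) all derivatives can be placed on the kernel of $H_\varepsilon$. Times $s<s_0$ contribute $O(s_0^{1/4})$ in $L^{4/3}$. The remaining integrals are approximated in $L^{4/3}$ by finite Riemann sums, uniformly in $n$. So (5) passes to the limit, as does the semigroup relation among the fields $H_\sigma\xi$. Thus $\Phi$ is a solution.

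We conclude by the Yamada-Watanabe argument [13]. Given two solutions whose data have the same law, couple them so that they share $\xi$ and are conditionally independent given $\xi$. The coupling is homogeneous, because conditioning on $\xi$ commutes with translations. By Step 1 the two solutions coincide. Hence $\Phi$ is a function of $\xi$, and the limit law does not depend on the subsequence.

The choice $\xi_n=H_{1/n}\xi\in\mathcal V$ proves existence and (6) for every admissible datum. The same argument then proves the continuity statement. Second moments converge because fourth moments are bounded. Finally, by uniqueness, a solution restarted at a positive time is the flow of Step 2, so $\mathcal H$ is non increasing. ∎

Two further identities will be needed. In the notation (10), let $Q=\frac12\|u\|_{-1}^2-\langle W,v\rangle$. Since $\langle W,\dot v\rangle=\dot\sigma\langle uv\rangle$, the Lemma gives the balance law
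$$\dot Q=-\langle\mu[\Phi],\Phi\rangle+\dot\sigma\|v\|_2^2.\tag{11}$$
Next let $R=1$, $r=0$ and $P_t=e^{-t\nabla^4}$. Differentiating $P_{t-s}H_\varepsilon\Phi(s)$ in $s$ gives
$$\Phi(t)-P_t\xi=g\int_0^t\nabla^2P_{t-s}\Phi(s)^3\,ds.\tag{12}$$
The integral converges in $L^{4/3}$, since the kernel of $\nabla^2P_s$ has $L^1$ norm $Cs^{-1/2}$.

## 3 Analytical results

From now on $R=1$, unless stated otherwise. We study
$$G(x,t)=\langle\Phi(x,t)\Phi(0,t)\rangle-\langle\Phi\rangle^2,\qquad S(t)=G(0,t).$$
Two assumptions are made on the initial state.

- **(A1)** $\|H_\sigma\xi\|_4\le C\sigma^{-d/4}$ for all $\sigma>0$.
- **(A2)** As $\ell\to\infty$, $\xi_\ell(x)=\ell^{d/2}\xi(\ell x)$ converges in law to a Gaussian white noise $\eta$ of strength $\Delta>0$.

They hold for white noise itself. By Rosenthal's inequality and the central limit theorem, they also hold for every centered field with finite range of dependence, finite fourth moment and $\Delta=\int\langle\xi(x)\xi(0)\rangle dx>0$.

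At the trivial point $r=g=0$ the solution is $P_t\xi$, and
$$t^{d/4}G(t^{1/4}x,t)\to\Delta F_0(x),\qquad F_0(x)=\int\frac{d^dk}{(2\pi)^d}\,e^{ik\cdot x-2|k|^4}.\tag{13}$$
We now move along the axis $r=0$, $g>0$, beginning with low dimensions.

**Theorem 1.** *Let $d=1$ or $2$, $r=0$ and $z=d+2$. Let $U$ be the solution with datum $\eta$, with $R=0$ if $d=1$ and $R=1$ if $d=2$. Then $\ell^{d/2}\Phi(\ell x,\ell^zt)\to U(x,t)$ in law as $\ell\to\infty$, and the law of $U$ is invariant under this rescaling. Locally uniformly in $x$,*
$$t^{d/z}G(t^{1/z}x,t)\to F(x)=\langle U(x,1)U(0,1)\rangle,$$
*where $F(0)>0$ and $F$ vanishes at infinity. The field $U(\cdot,t)$ is not Gaussian at any $t>0$.*

In particular the half height width of $G$, which is the length measured in [3], is of order $t^{1/z}$.

*Proof.* The rescaled field solves (2) with datum $\xi_\ell$ and parameters
$$(R_\ell,r_\ell,g_\ell)=(\ell^{d-2},\,\ell^dr,\,g).\tag{14}$$
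For $r=0$ and $\ell\ge1$ this family is bounded, by (A1). The Proposition gives the convergence, and uniqueness gives the joint scale invariance of $(\eta,U)$.

By (5), $U$ is centered. It is a function of white noise, which is mixing, so $F$ vanishes at infinity. If $U$ were constant in space at one time, it would be so at all times by scaling. Then (5) would make $H_\varepsilon\eta$ constant in space, which is false. In particular $F(0)>0$.

Suppose that $U(\cdot,t)$ is Gaussian for one $t$, and hence for all $t$. Then all its moments are locally bounded in time, and by (5) the variable $A(t)=H_1U(0,t)$ is continuously differentiable in $L^4$. Its fourth cumulant vanishes identically, so
$$0=\tfrac14\tfrac{d}{dt}\big(\langle A^4\rangle-3\langle A^2\rangle^2\big)=\big\langle(A^3-3\langle A^2\rangle A)\,\nabla^2H_1\mu[U]\big\rangle .$$
By Wick's theorem the linear part of $\mu$ does not contribute, while
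$$\langle(A^3-3\langle A^2\rangle A)\,U(y)^3\rangle=6\langle AU(y)\rangle^3 .$$
With $\tilde\nu=e^{-|k|^2}\nu_{U(t)}$ the identity becomes
$$0=-6g\int|k|^2e^{-|k|^2}(\tilde\nu*\tilde\nu*\tilde\nu)(dk).$$
This forces $\tilde\nu$ to be concentrated at $k=0$. So $U$ is constant in space, a contradiction. ∎

In $d=2$, dividing $U$ by $\sqrt\Delta$ leaves the single parameter $\lambda=g\Delta$. Let $U_\lambda$ and $F_\lambda$ refer to $\Delta=1$ and $g=\lambda$, so that $F=\Delta F_\lambda$.

**Theorem 2.** *Let $d=2$.*

*(a) If $aU_\lambda(bx,ct)$ has the law of $U_{\lambda'}(x,t)$ for some $a,b,c>0$, then $\lambda=\lambda'$.*

*(b) For all $\lambda,t>0$,*
$$\langle|\nabla U_\lambda|^2\rangle+\lambda\langle U_\lambda^4\rangle=\frac1{16\pi t}.\tag{15}$$
*Consequently $F_\lambda\ne F_0$ for every $\lambda>0$.*

*(c) As $\lambda\to0$, uniformly in $x$,*
$$F_\lambda=F_0+\frac{3\lambda}{\sqrt{8\pi}}\nabla^2F_0+O(\lambda^{5/4}).\tag{16}$$

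*(d) As $\lambda\to\infty$, $\lambda^{1/4}U_\lambda(\lambda^{1/4}x,t)$ converges in law, together with its two point function, to the solution of $\partial_tU=\nabla^2U^3$ with unit white noise datum. This limit is scale invariant and non Gaussian.*

*Proof.* (a) The rescaled field solves (2), with a white noise datum, for
$$R_1=c/b^4,\qquad g_1=\lambda c/(a^2b^2),\qquad\Delta_1=a^2/b^2 .$$
Note that $g_1\Delta_1/R_1=\lambda$. The datum is recovered from a solution as $t\to0$. So $\Delta_1=1$, and $U=U_{\lambda'}$ satisfies (5) for both pairs $(R_1,g_1)$ and $(1,\lambda')$.

If $g_1\neq\lambda'$, eliminating the cubic term gives $U=\eta-c'\nabla^4\int_0^tU\,ds$ for some real $c'$. After spectral projection on $|k|\le\kappa$, this is a linear equation with bounded generator in $L^2$, so its solution is linear in $\eta$. Letting $\kappa\to\infty$ shows that $U$ is Gaussian, contrary to Theorem 1. Thus $g_1=\lambda'$. Then $R_1=1$, because $U$ is not constant in space, and $\lambda=\lambda'$.

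(b) With $\sigma=\sqrt t$, scale invariance makes $Q$ independent of time. Since $\|H_\sigma\eta\|_2^2=1/(8\pi\sigma)$, eq. (11) gives (15) for almost every $t$, and then for all $t$ by scaling. It follows that $-\nabla^2F_\lambda(0)<1/(16\pi)=-\nabla^2F_0(0)$.

(c) Let $U_0=P_t\eta$ and $w=U_\lambda-U_0$. The Lemma applies with $\dot W=-\nabla^2w+\lambda U_\lambda^3$, and $\|w\|_{-1}$ is constant by scaling. Hence
$$\|\nabla w\|_2^2+\lambda\langle U_\lambda^3w\rangle=0 .$$
So $\langle U_\lambda^4\rangle\le\langle U_\lambda^3U_0\rangle$, which implies $\|U_\lambda\|_4\le\|U_0\|_4=Ct^{-1/4}$.

At $t=1$, eq. (12) now gives $\|w\|_{4/3}\le C\lambda$. Therefore
$$\tfrac14\|w\|_4^4\le\langle(U_\lambda^3-U_0^3)w\rangle\le-\langle U_0^3w\rangle\le C\lambda,$$
and $\|w\|_2^2\le\|w\|_{4/3}\|w\|_4\le C\lambda^{5/4}$.

By scaling, $\|w(s)\|_4\le C(\lambda/s)^{1/4}$. Replacing $U_\lambda^3$ by $U_0^3$ in (12) thus changes $w(1)$ by $O(\lambda^{5/4})$ in $L^{4/3}$. Wick's theorem then yields
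$$F_\lambda-F_0=6\lambda\int_0^1\langle U_0(s)^2\rangle ds\;\nabla^2F_0+O(\lambda^{5/4}).$$
Since $\langle U_0(s)^2\rangle=1/(8\sqrt{2\pi s})$, this is (16).

(d) Take $a=b=\lambda^{1/4}$ and $c=1$ in the formulas of (a). Then $(R_1,g_1,\Delta_1)=(1/\lambda,1,1)$, and the Proposition applies. The proofs of scale invariance and non Gaussianity in Theorem 1 hold also for $R=0$. ∎

Above two dimensions the trivial fixed point does control the axis $r=0$. We take Gaussian data, as in [8].

**Theorem 3.** *Let $d\ge3$ and $r=0$. Let $\xi$ be unit white noise convolved with a Schwartz function $\rho$, and let $\Delta=(\int\rho)^2>0$. Then $\|\Phi(t)-P_t\xi\|_2^2=o(t^{-d/4})$. In particular (13) holds for every $g>0$.*

*Proof.* For two data in $\mathcal V$ whose difference lies in $V$, eq. (8) gives
$$\|\Phi(t)-\tilde\Phi(t)\|_{-1}^2+2\int_0^t\langle\mu[\Phi]-\mu[\tilde\Phi],\Phi-\tilde\Phi\rangle ds=\|\xi-\tilde\xi\|_{-1}^2.\tag{17}$$
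Since $d\ge3$, we may take $\tilde\xi=0$. Then $f=\|\Phi\|_{-1}^2$ obeys $\dot f=-2e$. So $\int_0^\infty S^2ds<\infty$, and $\int_0^tS\,ds=o(\sqrt t)$.

Let $w=\Phi-P_t\xi$. A superscript $\kappa$ will refer to the datum with the modes $|k|<\kappa$ removed. We claim that
$$\|H_\sigma w^\kappa(t)\|_2^2\le C\kappa^{-2}\sigma^{-2-d/2}\int_0^tS^\kappa ds.\tag{18}$$
The proof uses the Gaussian Poincaré inequality, as do [7,8], with (17) in place of the maximum principle.

On the torus of side $n$ take the datum $\sum_j|\hat\rho(k_j)|\theta_j\varphi_j$. Here the $\varphi_j$ are the real orthonormal Fourier modes with $\kappa\le|k_j|\le n$, and the $\theta_j$ are independent standard normal variables. The torus with its uniform measure is itself a homogeneous probability space. So each realization has its own solution, obeying (12) and (17). The energy of each realization decreases, and together they form the solution for the random periodic datum.

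Let $p_s$ be the periodized kernel of $\nabla^2H_\sigma P_{t-s}$. By (12), the value of $H_\sigma w(0,t)$ on the torus is
$$Z(\theta)=g\int_0^t\!\!\int p_s\Phi^3\,dx\,ds .$$
For two realizations put $q=\Phi^2+\Phi\tilde\Phi+\tilde\Phi^2\ge0$. The Cauchy-Schwarz inequality and (17) give
$$|Z(\theta)-Z(\tilde\theta)|^2\le g^2\iint q(\Phi-\tilde\Phi)^2\iint qp_s^2\le C\kappa^{-2}|\theta-\tilde\theta|^2\iint qp_s^2 .$$
Thus $Z$ is locally Lipschitz. As $\tilde\theta\to\theta$, eq. (17) shows that $q\to3\Phi^2$ in $L^2(dx\,ds)$, so $|\nabla_\theta Z|^2\le C\kappa^{-2}\iint\Phi^2p_s^2$. Since $Z$ is odd in $\theta$, the Poincaré inequality and homogeneity give
$$\langle Z^2\rangle\le C\kappa^{-2}\,n^{-d}\sum_k|k|^4e^{-2\sigma|k|^2}\int_0^t\langle\Phi^2\rangle ds .$$
The periodic data form a bounded family and converge in law to $\xi^\kappa$. The Proposition therefore yields (18).

Next, $\|\xi-\xi^\kappa\|_{-1}^2\le C\kappa^{d-2}$. By (17), both $\|w-w^\kappa\|_{-1}^2$ and $\int_0^\infty\|\Phi-\Phi^\kappa\|_4^4ds$ are at most $C\kappa^{d-2}$. Use $\|H_\sigma\psi\|_2^2\le\sigma^{-1}\|\psi\|_{-1}^2$ and choose $\kappa=\delta\sigma^{-1/2}$ with $\delta\le1$. We obtain
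$$\sigma^{d/2}\|H_\sigma w(t)\|_2^2\le C\delta^{d-2}+\frac{C}{\delta^2\sigma}\Big(\int_0^tS\,ds+\sqrt t\,\sigma^{-(d-2)/4}\Big).$$
Letting $t\to\infty$ and then $\delta\to0$, we find for every $\varepsilon>0$
$$\sup_{\sigma\ge\varepsilon\sqrt t}\sigma^{d/2}\|H_\sigma w(t)\|_2^2\to0.\tag{19}$$

The smoothing is removed by Fourier splitting [14]. Split the integral $f=\int_0^\infty\|H_{\sigma/2}\Phi\|_2^2d\sigma$ at $\sigma_0=\sqrt{t/d}$. For large $t$, eq. (19) and (A1) give $f\le\sigma_0\sqrt{fe}+Ct^{1/2-d/4}$, and so
$$f\le\frac td\,e+Ct^{1/2-d/4}.$$
Together with $\dot f=-2e$, this implies $f\le Ct^{1/2-d/4}$. Since $\mathcal H$ decreases, $e(t)\le Cf(t/2)/t\le Ct^{-1/2-d/4}$. The same bound holds for $\|\nabla P_t\xi\|_2^2$. At $\sigma=\varepsilon\sqrt t$ we therefore have
$$\|w-H_\sigma w\|_2^2\le\sigma\|\nabla w\|_2^2\le C\varepsilon t^{-d/4}.$$
Combine this with (19) and let $\varepsilon\to0$. ∎

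The last result concerns the ordering region in $d=2$. Weakly off-critical quenches are included by taking the datum $m+\xi$.

**Theorem 4.** *Let $d=2$, and fix $g>0$ and the law of $\xi$.*

*(a) Suppose that $t\to\infty$ with $rt^{1/2}\to a$ and $mt^{1/4}\to b$. Then $t^{1/2}G(t^{1/4}x,t)$ converges locally uniformly to a function $F(x;a,b)$, which depends on the law of $\xi$ only through $\Delta$. It is continuous in $(a,b)$, and $F(x;0,0)=\Delta F_\lambda(x)$.*

*(b) Let $m=0$. There are positive constants $r_0,t_0,c,C$ such that, for $-r_0\le r\le0$ and all $t\ge t_0$,*
$$c\,(t^{-1/2}+|r|)\le S(t)\le C\,(t^{-1/2}+|r|).\tag{20}$$

*Proof.* (a) Take $\ell=t^{1/4}$ in (14) and apply the Proposition. The limit is the covariance at time $1$ of the solution with parameters $(1,a,g)$ and datum $b+\eta$. The Proposition also gives its continuity.

(b) The case $r=0$ is contained in Theorem 1. For $-1\le r<0$, rescale with $\ell=|r|^{-1/2}$. This gives a solution $\phi$ with parameters $(1,-1,g)$ and datum $\xi_\ell$, and $S(t)=|r|\,\|\phi(r^2t)\|_2^2$. By (3), (6) and the decrease of $\mathcal H$,
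$$e[\phi(\tau)]\le C(1+1/\tau)\qquad\text{for all }\tau>0,\tag{21}$$
uniformly in $\ell\ge1$. This is the upper bound.

For the lower bound we claim that $\mathcal H[\phi(T)]<-1/T$ for some $T$ independent of $\ell$. Suppose that this fails for a given $T\ge8$. Then $\mathcal H\ge-1/T$ on $(0,T]$.

Use (10) and (11) with $\sigma=\tau^2$. For $\tau\ge1$ we have $\|v\|_4+\|\nabla v\|_2\le C/\tau$. So (21) and (A1) give $|\langle W,v\rangle|\le C$, and $Q(T)\ge-C$. Also $Q(1)\le C$ by the Lemma, and $\dot\sigma\|v\|_2^2\le C/\tau$. Since $\langle\mu[\phi],\phi\rangle=2\mathcal H+\frac g2\|\phi\|_4^4$, integrating (11) gives $\int_1^T\|\phi\|_4^4d\tau\le C\log T$. By Hölder's inequality and (21),
$$\int_0^T\|\phi\|_4^3\,d\tau\le CT^{1/4}(\log T)^{3/4}.\tag{22}$$

We show that this is too small to restrain the linearly unstable modes. Fix a smooth radial function $\chi\not\equiv0$ supported in $\frac12\le|k|\le1$, and put $\kappa=T^{-1/3}$. Let $B_\tau$ be the convolution with symbol $\chi(k/\kappa)e^{-\tau(|k|^2-|k|^4)}$. On its support $|k|^2-|k|^4\ge3\kappa^2/16$. All derivatives of the symbol with respect to $k/\kappa$ are therefore bounded uniformly in $\tau\ge0$, and the kernel of $\nabla^2B_\tau$ has $L^1$ norm at most $C\kappa^2$.

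Differentiating $B_\tau\phi(\tau)$ gives
$$\zeta:=B_0\xi_\ell=B_T\phi(T)-g\int_0^T\nabla^2B_\tau\phi^3\,d\tau .$$
By (A1), $\|\zeta\|_4\le C\kappa$. Moreover $\zeta/\kappa$ is the value at the origin of $\xi_{\ell/\kappa}$ filtered by $\chi$. So (A1) and (A2) give $\|\zeta\|_2^2\ge c\kappa^2$ for large $T$, uniformly in $\ell\ge1$. Multiply the identity by $\zeta$, average, and use (21) and (22). After division by $\kappa^2$ we get
$$c\le CT^{1/3}e^{-3T^{1/3}/16}+CT^{-1/12}(\log T)^{3/4}.$$
This is false for large $T$, which proves the claim.

Fix such a $T$. For $\tau\ge T$ we have $\|\phi(\tau)\|_2^2\ge-2\mathcal H>2/T$. This is the lower bound when $r^2t\ge T$.

For $r^2t\le T$, by (a) and compactness, it suffices to check that $F(0;a,0)>0$ for every $a\le0$. For $a=0$ this is Theorem 1. For $a<0$, scaling gives $F(0;a,0)=|a|\,\|\Psi(a^2)\|_2^2$, where $\Psi$ is the solution with $r=-1$ and datum $\eta$. If $\Psi$ vanished at some time, it would vanish thereafter by uniqueness. This contradicts the claim, which applies also to $\xi=\eta$ and makes the free energy of $\Psi$ eventually negative. ∎

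Early stage scaling thus holds throughout $1\ll t\ll\min(r^{-2},m^{-4})$, with the scaling function $\Delta F_\lambda$. For $m=0$ the decay of $S$ stops at a time of order $r^{-2}$. By (20), the subsequent rise of $S$ seen in [3] is by a factor that stays bounded as $r\to0$.

## 4 Comparison with the large-$N$ model

The formulas in this section follow from the known solution of the large-$N$ model [4] and serve as a check. For $r=0$ its structure factor is
$$C(k,t)=\Delta\exp\Big(-2k^4t-2gk^2\int_0^tS\,ds\Big).$$
In $d=2$ the self-consistent solution is $C=\Delta e^{-2q^4-cq^2}$, where $q=kt^{1/4}$ and
$$c=\frac\lambda\pi\int_0^\infty e^{-2y^2-cy}dy .$$

Here too the exponents are trivial, while the scaling function varies with $\lambda$. At small coupling $c\simeq\lambda/\sqrt{8\pi}$. This agrees with (16) up to the factor $3$, which counts the Wick pairings of a scalar field. The analogue of (15) also holds:
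$$\langle|\nabla\Phi|^2\rangle+gS^2=\frac{\Delta}{16\pi t}\int_0^\infty(4y+c)\,e^{-2y^2-cy}dy=\frac{\Delta}{16\pi t}.$$

The two models differ in two respects. The large-$N$ field is Gaussian, whereas the scalar fixed points in $d\le2$ never are. Also, $d_c=2$ coincides with the static lower critical dimension at large $N$, but not in the conserved scalar model.

## 5 Conclusions

The early stage scaling of the conserved scalar model, previously observed numerically, has been derived from the equation of motion without any smallness assumption on the coupling. On the axis $r=0$ the cubic term is relevant for $d=1$, exactly marginal for $d=2$ and irrelevant for $d\ge3$. In the plane the exponents are the same along the whole line of fixed points, so measuring $\alpha$ and $z$ cannot distinguish it from the trivial point. The shape of the scaling function and the fourth cumulant can.

The results concern the continuum equation, and for $d\ge3$ they assume Gaussian data. The late stage law $z=3$ for $r<0$ is not established here, and off-critical quenches at fixed $m$ are not covered.
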